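# Tight Bounds for Distributed Monitoring of Divergences and Frequency Histograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed monitoring, $k$ sites receive streams of items, and a coordinator keeps a statistic of their union up to date with as little communication as possible. Chen and Zhang showed how to monitor entropy and asked about $f$-divergences and mutual information. We determine, up to polylogarithmic factors, the cost of monitoring every bounded $f$-divergence with additive error $\epsilon$. It is $\tilde\Theta(k+1/\epsilon^2)$ for total variation, squared Hellinger distance and Jensen–Shannon divergence, and polynomially larger for the other bounded $\alpha$-divergences. We also show that monitoring the whole distribution up to relabeling costs $\tilde\Theta(k+\min\{\sqrt k/\epsilon^2,1/\epsilon^3\})$. Our main algorithmic tool is a sample of $\tilde O(1/\epsilon^2)$ items from which any sum of Lipschitz functions of the frequencies can be estimated. All upper bounds hold in sliding windows.

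## 1 Introduction

A network operator wants to know what the current traffic distribution looks like and how far it is from another one, although packets are seen at many different routers. Cormode, Muthukrishnan and Yi [CMY08] formalized such tasks as distributed monitoring. Nearly tight bounds are known for counting [HYZ12] and for the frequency moments $F_p$ with $p>1$ [WZ12, EKM+24, HXZW25, WXZ26].

Information measures are less well understood. Improving on [ABC09], Chen and Zhang [CZ17] tracked the Shannon entropy with $\tilde O(k/\epsilon^2+\sqrt k/\epsilon^3)$ bits, using a distributed version of AMS sampling [AMS99]. They left three theoretical questions.

1. Does the $k/\epsilon^2$ lower bound of [WZ12] for streams with deletions hold without deletions?
2. Is multiplicative error possible in a sliding window when the entropy is small?
3. Can other functions, such as $f$-divergences and mutual information, be tracked efficiently?

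They considered the third the most interesting. We answer it for mutual information and for all bounded $f$-divergences, with matching upper and lower bounds. We also settle the cost of tracking the sorted distribution, from which all label-invariant Lipschitz statistics can be read at once. As a by-product, the answer to the first question is no, and the answer to the second is yes for time-based windows.

The closest recent work is by Woodruff, Xie and Zhou [WXZ26], who track $F_p$ for $1<p<2$ with $\tilde O(k+k^{p-1}/\epsilon^2)$ bits. They brought multilevel Monte Carlo [Gil08] to this model, and we use the same telescoping principle. Combined with interpolation near $p=1$ [HNO08], their bound already suggests $\tilde O(k+1/\epsilon^2)$ for additive entropy in the infinite window. It does not cover divergences, general non-monotone sums, or the sorted distribution. In the single-stream model, divergences were studied by Guha, Indyk and McGregor [GIM08], whose lower bounds for multiplicative error are the reason we use additive error. Frequency profiles were studied there by Chen, Indyk and Woodruff [CIW24].

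**The Distributed Monitoring Model.** Each of $k\ge2$ sites has a two-way channel to the coordinator. An item has an *element* in $[n]$ and a *color* in $[d]$; colors distinguish the streams being compared. The set $A$ of *active* items consists either of all items so far (the *infinite window*) or of those from the last $t_{\rm win}$ time steps (a *sliding window*). In the infinite window, a party acts only when it receives an item or a message.

For sliding windows we cut time into *blocks* of length $t_{\rm win}$ and state costs and failure probabilities per block. The infinite window is a single block. At most $m$ items are active during a block, and $m$ is known. To *track* a quantity means that, with probability $1-\delta$, the estimate is accurate at all times at which the quantity is defined.

The input is fixed in advance, and the parties share random bits. We measure expected communication. Sites may store their own items, and unlike [CZ17] we do not optimize space or time.

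**Our results.** Let $p$ and $q$ be the empirical distributions of the active items of colors 1 and 2. For convex $f:(0,\infty)\to\mathbb R$ with $f(1)=0$, let $D_f(p\|q)=\sum_i q_if(p_i/q_i)$, with the usual limits at zero.

Put $\tilde f(u)=uf(1/u)$. Let $\mu$ and $\tilde\mu$ be the restrictions of the measures $f''$ and $\tilde f''$ to $[1,\infty)$, with any atom at 1 halved. Define
$$T_f(t)=\mu[t,\infty)+\tilde\mu[t,\infty),\qquad 
\Phi_f(k,\epsilon)=\sup\left\{\frac{t\,T_f(t)^2}{\epsilon^2}:\ 1\le t\le k,\ T_f(t)\ge\epsilon\right\}.$$
For differentiable $f$, we have $T_f(t)=f'(\infty)-f'(t)+\tilde f'(\infty)-\tilde f'(t)$. The largest value of $D_f$ is $T_f(1)$.

Our main theorem says that a bounded $D_f$ costs $k+\Phi_f(k,\epsilon)$ bits, up to polylogarithmic factors and a constant rescaling of $\epsilon$. For example:

- Total variation has $T_f(t)=0$ for $t>1$, and Jensen–Shannon divergence has $T_f(t)=\Theta(1/t)$.
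- Squared Hellinger distance has $T_f(t)=\Theta(t^{-1/2})$, the slowest decay for which $tT_f(t)^2$ stays bounded.
- The $\alpha$-divergence $1-\sum_ip_i^\alpha q_i^{1-\alpha}$ has $T_f(t)=\alpha t^{\alpha-1}+(1-\alpha)t^{-\alpha}$.

| function | error | communication | reference |
|---|---|---|---|
| any bounded $f$-divergence | additive | $\tilde\Theta(k+\Phi_f(k,\Theta(\epsilon)))$ | Theorem 2 |
| total variation, squared Hellinger, Jensen–Shannon | additive | $\tilde\Theta(k+1/\epsilon^2)$ | Theorem 2 |
| $\alpha$-divergence, $0<\alpha<1/2$ | additive | $\tilde\Theta(k+\min\{k^{1-2\alpha}/\epsilon^2,\epsilon^{-1/\alpha}\})$ | Theorem 2 |
| sorted distribution | $\ell_1$ | $\tilde\Theta(k+\min\{\sqrt k/\epsilon^2,1/\epsilon^3\})$ | Theorem 3 |
| any Lipschitz sum | $\epsilon\lvert A\rvert$ | $\tilde O(k+1/\epsilon^2)$ | Theorem 1 |
| mutual information | additive | $\tilde\Theta(k+1/\epsilon^2)$ | Corollary 1, Remark 1 |
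| Shannon entropy | multiplicative | $\tilde\Theta(k+1/\epsilon^2)$ | Corollary 1, Remark 1 |
| Shannon entropy | multiplicative; mixed in sliding windows | $\tilde O(k/\epsilon^2+\sqrt k/\epsilon^3)$ | [CZ17] |

*Table 1. Our upper bounds hold for both kinds of window. Our lower bounds hold in the infinite window.*

**Technique Overview.** The algorithm of [CZ17] announces $\tilde O(1/\epsilon^2)$ sampled elements to all sites and counts each one accurately. Our basic sample needs no such announcements. Each element gets a hash value, each item gets an independent random value, and an item is sent when the product of the two is small. The coordinator thus counts many elements coarsely and a few elements finely. Doubling the item sampling rate halves the variance of a count, which pays for halving the number of elements counted.

An $f$-divergence is a mixture of the quantities $1-\sum_i\min(p_i,\gamma q_i)$ and their mirror images. We track each with $\tilde O(k+\min(k,\gamma)/\epsilon^2)$ bits. For the lower bound, we hide a few weakly correlated coordinates among set-disjointness coordinates. For the sorted distribution, the entropy power inequality shows that a transcript reveals about $k$ times less about a sum of Gaussian inputs than about the inputs themselves.

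**Notations and conventions.** The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide factors polylogarithmic in $k,n,d,m,1/\epsilon,1/\delta$. Entropy $H$, differential entropy $\mathsf h$, mutual information $I$ and relative entropy $\mathrm{KL}$ are in nats, and $\log$ is binary. We write $\mathrm{rms}(Z)=(\mathbf EZ^2)^{1/2}$. Lower bounds are for $\delta=1/10$, with $n$ and $m$ at least a fixed polynomial in $k/\epsilon$.

**Roadmap.** Section 2 develops the sample and applies it to entropy. Section 3 treats $f$-divergences, and Section 4 treats the sorted distribution. Three technical lemmas are proved in the appendices.

## 2 Product Sampling in Distributed Monitoring

Let $v_i\in\mathbb R^d$ list the number of active items with element $i$ in each color. A *Lipschitz sum* is a quantity $\sum_ig_i(v_i)$, where $g_i(0)=0$ and each $g_i$ is 1-Lipschitz in the Euclidean norm. No monotonicity or convexity is assumed.

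### 2.1 Preliminaries

We use three standard tools. Let $A'$ consist of the active items satisfying some condition on element and color. During a block, $A'$ is the union of an *old part*, which arrived before the block and only shrinks, and a *new part*, which only grows. Each tool can be started at any time.

**Count$(A',\eta)$.** Each site rounds its count of each part down to a power of $1+\eta$, or to zero, and reports changes. The sum of these values lies in $[|A'|/(1+\eta),|A'|]$ and depends only on the current local counts. The cost is $\tilde O(k/\eta)$.

**Scale$(A')$.** Run Count$(A',1)$, round the total for each part down to a power of two or to zero, and broadcast changes. Everyone then knows a number $\hat m$ with $\hat m\le|A'|\le4\hat m$. The broadcasts cut the block into $O(\log m)$ *phases*, determined by the input alone. At most $4\hat m$ items belong to $A'$ during a phase. The cost is $\tilde O(k)$. At each time step, Scale is updated first.

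**Sample$(A')$** (cf. [CMYZ12]). Give the items independent random ranks. Each site reports changes to its lowest-ranked item in each part. The lowest-ranked item overall is uniform in $A'$ at each fixed time. A random order has $O(\log m)$ records in expectation. Hence the cost is $\tilde O(k)$, and the sample takes $O(\log m)$ distinct values in expectation.

Next we define the estimator. Let $h(1),\dots,h(n)$ be independent and uniform in $(0,1)$. For numbers $Z_i^\ell$, $0\le\ell\le L$, put
$$\mathrm{Est}(Z)=\sum_iZ_i^0+\sum_{\ell=1}^L2^\ell\sum_{i:\,h(i)\le2^{-\ell}}(Z_i^\ell-Z_i^{\ell-1}).$$

**Lemma 1.** *Suppose the random vectors $(Z_i^0,\dots,Z_i^L)$, $i\in[n]$, are independent of each other and of $h$, and $Z_i^L=z_i$ is constant. Let $e_\ell=\sum_i\mathbf E(Z_i^\ell-z_i)^2$. Then*
$$\mathrm{rms}\Big(\mathrm{Est}(Z)-\sum_iz_i\Big)\le3\sum_{\ell=0}^L\sqrt{2^\ell e_\ell}.$$

*Proof.* The expectations telescope to $\sum_iz_i$. The first sum has standard deviation at most $\sqrt{e_0}$. By independence over $i$, the term for $\ell\ge1$ has variance at most
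$$2^\ell\sum_i\mathbf E(Z_i^\ell-Z_i^{\ell-1})^2\le2^\ell(\sqrt{e_\ell}+\sqrt{e_{\ell-1}})^2.$$
Add the standard deviations and use $1+\sqrt2<3$. ∎

### 2.2 The Algorithms

For later use, give each item $a$ a weight $w_a>0$, and let $v_i$ list total weights by color. Write $i_a$ for the element of $a$. Let the values $u_a$ be independent and uniform in $(0,1)$. They are read from the shared randomness, so sending an item takes $\tilde O(1)$ bits.

Fix $\lambda>0$, put $\lambda_\ell=2^{-\ell}\lambda$, and choose $L$ with $\lambda_L\le\min_aw_a$.

> **Algorithm 1: ProductSample, at a site.** Call $a$ *sampled* if $h(i_a)u_a\le w_a/\lambda$. At the start of a phase, send all sampled active items. During the phase, report each arrival or expiry of a sampled item.

Define $v_i^\ell$ like $v_i$, but keep only the items with $u_a\le w_a/\lambda_\ell$, and give each the weight $\max(w_a,\lambda_\ell)$. An item's contribution has mean $w_a$ and variance at most $\lambda_\ell w_a$. So for each color $c$,
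$$\mathbf E\,v_{i,c}^\ell=v_{i,c},\qquad \mathrm{Var}(v^\ell_{i,c})\le\lambda_\ell v_{i,c},\qquad v_i^L=v_i.\tag{1}$$
If $h(i)\le2^{-\ell}$, every item contributing to $v_i^0,\dots,v_i^\ell$ is sampled. The coordinator can therefore run the following step.

> **Algorithm 2: Estimate $\sum_i g_i(v_i)$, at the coordinator.** Return $\mathrm{Est}(Z)$ with $Z_i^\ell=g_i(v_i^\ell)$.

### 2.3 The Analysis

**Theorem 1.** *All members of a finite family $\mathcal G$ of Lipschitz sums can be tracked simultaneously with error $\epsilon|A|$, using $\tilde O(k+\epsilon^{-2}\log(2|\mathcal G|))$ bits.*

*Proof.* Run Scale$(A)$. Use unit weights, $L=\lceil\log m\rceil$ and $\lambda=\epsilon^2\hat m/(100(L+1)^2)$.

**Correctness.** Fix a time and a member of $\mathcal G$. By (1), $e_\ell\le\sum_i\mathbf E\|v_i^\ell-v_i\|_2^2\le\lambda_\ell|A|$. Lemma 1 bounds the rms error by $3(L+1)\sqrt{\lambda|A|}\le0.3\epsilon|A|$. The estimate is thus accurate with probability at least $0.9$. The active set takes at most $2m+1$ values in a block, so the median of $O(\log(m|\mathcal G|/\delta))$ independent copies suffices. The copies share Scale$(A)$.

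**Costs.** For $\theta\le1$ we have $\Pr[h(i_a)u_a\le\theta]=\theta(1+\ln(1/\theta))$. Since $w_a/\lambda\ge2^{-L}$,
$$\Pr[a\text{ is sampled}]\le(L+1)w_a/\lambda.\tag{2}$$
One copy therefore sends $O(\epsilon^{-2}\log^3m)$ messages per phase in expectation. There are $O(\log m)$ phases. ∎

### 2.4 Entropy and Mutual Information

**Corollary 1.** *With $\tilde O(k+1/\epsilon^2)$ bits, one can track the Shannon entropy within a factor $1\pm\epsilon$, and the mutual information between element and color within $\pm\epsilon$.*

*Proof.* Let $M=|A|$, let $x_i$ be the frequencies, and let $p_i=x_i/M$. Let $z$ be the element of the item given by Sample$(A)$. Put $x=x_z$ and $r=M-x$. Then
$$\mathbf E\,r=M\sum_ip_i(1-p_i)\le MH,$$
so $r\le10MH$ with probability at least $0.9$. Also,
$$MH=\psi(x,r)-\sum_{i\ne z}x_i\ln x_i,\qquad\psi(x,r)=(x+r)\ln(x+r)-x\ln x.$$

Whenever $z$ takes a new value, start the algorithm of Theorem 1 with error $\eta$ on the items with element $z$, and separately on all other items. This gives $x$ and $r$ within factors $1\pm\eta$. It also gives $\sum_{i\neq z}x_i\ln x_i$ within $O(\eta r\log m)$, because $v\ln v$ on $\{0,\dots,m\}$ has an $O(\log m)$-Lipschitz extension.

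In the relevant range, $|\partial_r\psi|=O(\log m)$ and $0\le\partial_x\psi\le r/x$. So we obtain $MH$ within $O(\eta r\log m)$, and $M$ within a factor $1\pm\eta$. Take $\eta=\Theta(\epsilon/\log m)$ and the median of $O(\log(m/\delta))$ copies. Each copy starts $O(\log m)$ instances in expectation.

Mutual information is a signed sum of three entropies, each at most $\ln m$. Track each within a factor $1\pm\epsilon/(3\ln m)$. ∎

## 3 $f$-Divergences

Let $x,y$ be the frequency vectors of the two colors and $m_x,m_y$ their totals, so that $p=x/m_x$ and $q=y/m_y$.

**Roadmap.** We write $D_f$ as a mixture, track the components of the mixture in two ways, and then prove that the resulting cost is optimal.

### 3.1 Preliminaries

Define the *overlap* $J_\gamma(p,q)=\sum_i\min(p_i,\gamma q_i)\in[0,1]$. By Taylor's formula, $f(u)$ differs by a multiple of $u-1$ from
$$\int(u-\gamma)_+\,\mu(d\gamma)+\int(1-\gamma u)_+\,\tilde\mu(d\gamma).$$
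This gives the classical representation (see [LV06])
$$D_f(p\|q)=\int(1-J_\gamma(p,q))\,\mu(d\gamma)+\int(1-J_\gamma(q,p))\,\tilde\mu(d\gamma).\tag{3}$$

For $\gamma\le\gamma'$ we have $J_\gamma\le J_{\gamma'}\le(\gamma'/\gamma)J_\gamma$, and $J_\gamma=J_m$ for $\gamma\ge m$. So to track a range of overlaps within $O(\eta)$, it suffices to track $O(\eta^{-1}\log m)$ of them. In both lemmas below the messages do not depend on $\gamma$. By taking medians, it is then enough to succeed with probability $0.8$ for a fixed time and a fixed $\gamma$.

### 3.2 The Algorithms

**Lemma 2.** *The overlaps $J_\gamma(p,q)$ for all $\gamma\in[1,t]$ can be tracked within $\eta$ using $\tilde O(k+t/\eta^2)$ bits.*

*Proof.* We first bound the error of a minimum. Let $0\le a\le b$ with $b>0$. Let $a',b'\ge0$ have means $a,b$ and variances at most $\lambda a,\lambda b$. Then
$$|\min(a',b')-a|\le|a'-a|+(a-b')_+\le|a'-a|+\frac ab|b'-b|.$$
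Hence
$$\mathbf E\big(\min(a',b')-\min(a,b)\big)^2\le4\lambda\min(a,b).\tag{4}$$

Use Theorem 1, with independent randomness, to track $\tilde m_x,\tilde m_y$ within factors $1\pm\eta/10$ of $m_x,m_y$. Give the two colors the weights $1/\tilde m_x$ and $\gamma/\tilde m_y$. With these weights, $\sum_i\min(v_{i,1},v_{i,2})$ is within $\eta/9$ of $J_\gamma$.

Apply Algorithm 2 with $g_i=\min$, $L=\lceil\log 2m\rceil$ and $\lambda=c\eta^2/(L+1)^2$, for a small constant $c$. By (1) and (4), $e_\ell\le8\lambda_\ell$. Lemma 1 gives rms error $O(\sqrt c\,\eta)$.

The sites do not know these weights. They run Scale on each color to get $\hat m_x,\hat m_y$, and run Algorithm 1 with the larger weights $2/\hat m_x$ and $2t/\hat m_y$. The resulting sample contains the required one for every $\gamma\le t$. In each of the $O(\log m)$ joint phases, the total weight is at most $8+8t$. Now apply (2). ∎

For large $\gamma$, it is cheaper to announce sampled elements as in [CZ17] and to telescope over the counting accuracy.

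**Lemma 3.** *The overlaps $J_\gamma(p,q)$ for all $\gamma\ge1$ can be tracked within $\eta$ using $\tilde O(k/\eta^2)$ bits.*

*Proof.* We have $J_\gamma=\mathbf E_{i\sim p}\,\phi(i)$, where $\phi(i)=\min\{1,\gamma y_im_x/(x_im_y)\}$. Define $\phi_\ell(i)$ by replacing the four counts with the outputs of Count$(\cdot,2^{-\ell})$, and put $\phi_{-1}=0$. Then $|\phi_\ell-\phi|\le3\cdot2^{-\ell}$ and $|\phi_\ell-\phi_{\ell-1}|\le9\cdot2^{-\ell}$.

Let $L=\lceil\log(6/\eta)\rceil$ and let $c'$ be a large constant. For $0\le\ell\le L$, run $\kappa_\ell=\lceil c'(L+1)4^{-\ell}/\eta^2\rceil$ independent copies of Sample on color 1. For each element drawn, announce it and start the counters needed for $\phi_\ell-\phi_{\ell-1}$. Average these differences within each level, and add the averages.

The bias is at most $3\cdot2^{-L}\le\eta/2$, and the variance is at most $81\eta^2/c'$. The cost is $\sum_\ell\kappa_\ell\cdot\tilde O(k2^\ell)=\tilde O(k/\eta^2)$. ∎

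**Putting Things Together.** Let $R=\lfloor\log k\rfloor$. Put $\Gamma_r=[2^r,2^{r+1})$ for $0\le r<R$, and $\Gamma_R=[2^R,\infty)$.

> **Algorithm 3: TrackDivergence.**
> 1. For each $r$ with $T_f(2^r)\ge\epsilon/2$, track $J_\gamma(p,q)$ and $J_\gamma(q,p)$ for all $\gamma\in\Gamma_r$ within $\eta_r=\epsilon/(2(R+1)T_f(2^r))$. Use Lemma 2 if $r<R$, and Lemma 3 if $r=R$.
> 2. Evaluate (3) with these estimates, omitting the other intervals.

### 3.3 The Analysis

**Theorem 2.** *Let $D_f$ be a bounded $f$-divergence, scaled so that $T_f(1)=1$, and let $\epsilon\le1/512$. Algorithm 3 tracks $D_f$ within $\pm\epsilon$ using*
$$\tilde O\big(k+\Phi_f(k,\epsilon/2)\big)$$
*bits. Every algorithm for this task needs*
$$\Omega\big(k+\Phi_f(k,512\epsilon)\big)$$
*bits. The hidden factors do not depend on $f$.*

We prove the upper bound here and the lower bound in Section 3.4.

**Correctness.** The omitted intervals, if any, form a half-line whose mass under $\mu+\tilde\mu$ is less than $\epsilon/2$. Each other interval contributes error at most $\eta_rT_f(2^r)=\epsilon/(2(R+1))$.

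**Costs.** Since $k<2^{R+1}$, each interval used costs $\tilde O(k+2^r/\eta_r^2)=\tilde O(k+2^rT_f(2^r)^2/\epsilon^2)$. This is $\tilde O(k+\Phi_f(k,\epsilon/2))$, and there are at most $R+1$ intervals. ∎

### 3.4 The Lower Bound

Let $C$ be the cost of a tracking algorithm.

**Lemma 4.** $C=\Omega(k)$. *The same holds for tracking the sorted distribution.*

*Proof.* In input $I_0$, site 1 receives one item of each color, both with element 1. A *batch* consists of nine items with element 2 and color 1, and nine with element 3 and color 2. Input $I_j$, for $j\ge2$, is $I_0$ followed by a batch at site $j$. Input $I_*$ is $I_0$ followed by a batch at each site $j\ge2$.

The divergence is $0$ on $I_0$ and $0.9$ on $I_j$. The two sorted distributions are at $\ell_1$ distance $1.1$. So no answer is valid for both inputs.

Use the same random bits on all inputs. If channel $j$ is unused on both $I_0$ and $I_*$, it is also unused on $I_j$. The coordinator then gives the same answer on $I_0$ and $I_j$, which has probability at most $0.2$. Hence $2C\ge0.8(k-1)$. ∎

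By feeding the sites their inputs one after another, we obtain a one-shot protocol, directed by the coordinator, of expected cost $O(C+k)=O(C)$. Stopping it at 100 times this bound gives worst-case cost $O(C)$ and success probability at least $0.89$.

**The hard distribution.** Like the distinct-elements construction of [WZ14], ours places a disjointness-type instance between each site and one common vector. For $\beta,\rho\in[0,1/2]$, define a law $\nu_\rho$ on pairs of bits $(X,Y)$ by first choosing a type.

- Type 1, with probability $(1-\beta)/2$: $X=0$ and $Y$ is uniform.
- Type 2, with probability $(1-\beta)/2$: $Y=0$ and $X$ is uniform.
- Type 3, with probability $\beta$: both are uniform, and $\Pr[X=Y]=(1+\rho)/2$.

Then
$$\Pr[X=1]=\frac{1+\beta}4,\qquad\theta_\rho:=\Pr[Y=1\mid X=1]=\frac{\beta(1+\rho)}{1+\beta}.$$

**Lemma 5.** *Alice holds $X\in\{0,1\}^N$ and Bob holds $Y\in\{0,1\}^N$. They run a private-coin protocol with transcript $\Pi$. Let $P$ and $Q$ be the joint laws when the coordinates are i.i.d. from $\nu_\rho$ and from $\nu_0$, respectively. Then*
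$$\mathrm{KL}(P_{X\Pi}\|Q_{X\Pi})=O\big(\beta\rho^2H_P(\Pi)\big).$$

The proof is in Appendix A. We also need an inequality due to Jayram [Jay09], in the form used in [BGM+16]. Appendix B gives a short proof. Write $\mathrm{hel}^2(P,Q)=\frac12\sum(\sqrt P-\sqrt Q)^2$.

**Lemma 6.** *Suppose the distributions $P_S$, $S\subseteq[s]$, satisfy $P_SP_{S'}=P_\emptyset P_{S\cup S'}$ pointwise whenever $S\cap S'=\emptyset$. Then $\mathrm{hel}^2(P_\emptyset,P_{[s]})\le4\sum_j\mathrm{hel}^2(P_\emptyset,P_{\{j\}})$.*

*Proof of the lower bound in Theorem 2.* Fix $t\in[1,k]$ with $T_f(t)\ge512\epsilon$. After exchanging the colors if necessary, $\tau:=\mu[t,\infty)\ge T_f(t)/2$. Set
$$s=\lceil t/2\rceil,\qquad\beta=\frac1{4s},\qquad\rho=\frac{128\epsilon}\tau\le\frac12,\qquad N=\lceil100/\epsilon^2\rceil.$$
Note that $s\le t$ and $s\le k-1$.

Draw $X\in\{0,1\}^N$ with i.i.d. coordinates of mean $(1+\beta)/4$. Given $X$ and a set $S\subseteq[s]$, draw $Y^1,\dots,Y^s$ independently, so that $(X,Y^j)$ has law $\nu_0^{\otimes N}$ for $j\in S$ and $\nu_\rho^{\otimes N}$ for $j\notin S$.

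Site $j\le s$ holds $Y^j$ as a frequency vector of color 2. Site $s+1$ holds $X$ in color 1 and is simulated by the coordinator. Each of these sites pads its input to $N$ items, using one dummy element for color 1 and another for color 2. For $i\le N$ we then have $p_i=X_i/N$ and $q_i=y_i/(sN)$, where $y_i=\sum_jY_i^j$.

*The divergence distinguishes $S=\emptyset$ from $S=[s]$.* By (3),
$$D_f=1-\frac1N\sum_{i\le N}X_i\psi(y_i),\qquad\psi(y)=\int\min\Big(1,\frac{\gamma y}s\Big)\mu(d\gamma)+\frac ys\,\tilde\mu[1,\infty).$$
On $\{0,\dots,s\}$, the function $\psi$ is nondecreasing with values in $[0,1]$. Moreover $\psi(0)=0$, and $\psi(1)\ge\tau$ because $s\le t$. For $\theta\le\theta_\rho\le3/(8s)$ and $B\sim\mathrm{Bin}(s-1,\theta)$,
$$\frac d{d\theta}\mathbf E\,\psi(\mathrm{Bin}(s,\theta))=s\,\mathbf E[\psi(B+1)-\psi(B)]\ge s(1-\theta)^{s-1}\tau\ge\frac{s\tau}2.$$
So the means of $D_f$ in the two cases differ by at least
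$$\frac{1+\beta}4(\theta_\rho-\theta_0)\frac{s\tau}2=\frac{\rho\tau}{32}=4\epsilon.$$

In each case, Chebyshev's inequality puts $D_f$ at distance less than $\epsilon$ from its mean with probability $0.99$. The one-shot protocol therefore identifies the case with probability at least $0.88$. Fix its random bits so as to preserve the advantage, and let $P_S$ be the law of $(X,\Pi)$, where $\Pi$ is the full transcript. The total variation distance between $P_\emptyset$ and $P_{[s]}$ is at least $0.76$. Hence $\mathrm{hel}^2(P_\emptyset,P_{[s]})\ge1/4$.

*Each bit contributes little.* Given $X$, the inputs producing a transcript form a product set, and the $Y^j$ are independent. Thus $P_S(X,\Pi)$ is a product of a factor that does not depend on $S$ and, for each $j$, a factor that depends on $S$ only through whether $j\in S$. Lemma 6 therefore applies.

To compare $P_\emptyset$ with $P_{\{j\}}$, let Bob play site $j$. Alice holds $X$, privately draws the other $Y^{j'}$ with parameter $\rho$, and simulates everyone else. Their transcript $\Pi_j$ is the conversation on channel $j$. Given $(X,\Pi_j)$, Alice's private randomness is independent of Bob's input. So the rest of $\Pi$ has the same conditional law in both cases. Lemma 5 now gives
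$$\mathrm{hel}^2(P_\emptyset,P_{\{j\}})\le\mathrm{KL}(P_\emptyset\|P_{\{j\}})=O\big(\beta\rho^2(1+\mathbf E_{P_\emptyset}|\Pi_j|)\big).$$

All these expectations are under the same law. Summing over $j$ yields $1/4=O(\beta\rho^2(s+C))$. With Lemma 4, we conclude that $C=\Omega(s/\rho^2)=\Omega(tT_f(t)^2/\epsilon^2)$. ∎

**Remark 1.** For $t=1$, and in Lemma 4, the hard inputs have $m_x=m_y$. Total variation then equals $\sum_i|x_i-y_i|/|A|$, and Jensen–Shannon divergence equals the mutual information between element and color. So Theorem 1 for a single worst-case sum, and both parts of Corollary 1, are optimal up to polylogarithmic factors.

**Remark 2.** Unbounded divergences, such as Kullback–Leibler and $\chi^2$, need $\tilde\Omega(kn)$ bits when $m\ge(k+1)n$. By symmetry, assume $f'(\infty)=\infty$. Let $p$ be uniform on $[n]$, and give each site a set in color 2. Then $D_f$ is infinite exactly when the complements of these sets have a common element. Deciding this takes $\tilde\Omega(kn)$ bits [BEO+13].

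## 4 The Sorted Distribution

We now ignore colors. Let $x$ be the frequency vector, let $p=x/|A|$, and let $p^\downarrow$ be $p$ in nonincreasing order. The goal is to track $p^\downarrow$ with $\ell_1$ error $\epsilon$. Such an estimate gives, within $\epsilon$ and all at once, every label-invariant statistic that is 1-Lipschitz in $\ell_1$. Examples are the mass of the $r$ most frequent elements for every $r$, and the distance to any label-invariant family of distributions.

### 4.1 The Algorithms

Let $F_x(s)=|\{i:x_i\ge s\}|$. For $x,x'\in\{0,\dots,m\}^n$,
$$\|x^\downarrow-x'^\downarrow\|_1=\sum_{s=1}^m|F_x(s)-F_{x'}(s)|=\max_g\sum_i\big(g(x_i)-g(x'_i)\big),\tag{5}$$
where $g$ ranges over 1-Lipschitz functions with $g(0)=0$. The first equality counts the cells between two staircases in two ways. The second follows from $\sum_ig(x_i)=\sum_s(g(s)-g(s-1))F_x(s)$.

It suffices to find $\hat x$ with $\|\hat x^\downarrow-x^\downarrow\|_1\le\epsilon|A|/2$ and normalize it. We give two algorithms, and both run Scale$(A)$. The first combines Lemma 1 with randomized counters, whose errors cancel across sites as in [HYZ12].

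> **Algorithm 4.** In each phase, let $\Delta=2^L$ be the largest power of two not exceeding $\max\{1,c\epsilon^2\hat m/(\sqrt k\log^3m)\}$, for a small constant $c$. Put $\Delta_\ell=2^{-\ell}\Delta$.
> 1. Each element has $2k$ local counts, one for each site and part. At level $\ell\in\{0,\dots,L\}$, round a local count $z$ to $\Delta_\ell\lfloor z/\Delta_\ell+\omega\rfloor$. The offsets $\omega$ are uniform in $[0,1)$, independent across counters and levels, and fixed during the phase. Let $x_i^\ell$ be the sum of the rounded counts of $i$.
> 2. For each $(i,\ell)$ with $h(i)\le2^{-\ell}$, sites report the nonzero rounded counts at the start of the phase, and all later changes.
> 3. The coordinator computes $\hat F(s)=\mathrm{Est}(Z)$ with $Z_i^\ell=\mathbf 1[x_i^\ell\ge s]$.
> 4. Run an odd number $\Theta(\log(m/\delta))$ of independent copies. Return an $\hat x$ minimizing the median, over copies, of $\sum_{s\le m}|F_{\hat x}(s)-\hat F(s)|$.

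For the second algorithm, let $\eta=\epsilon/64$. Classify the functions $g$ in (5) by the values $\lfloor g(v)/(\eta v)\rfloor$ at the points $v=(1+\eta)^j\le m$, $j\ge0$. There are $\exp(\tilde O(1/\epsilon))$ classes. Two functions in one class differ by at most $3\eta v$ at each integer $v\in[0,m]$.

> **Algorithm 5.** Use Theorem 1 with error $\eta$ to track $\sum_ig(x_i)$ for one $g$ from each class. Return any $\hat x\in\{0,\dots,m\}^n$ with $\|\hat x\|_1\le4\hat m$ whose sums agree with all the estimates within $4\eta\hat m$.

### 4.2 The Analysis

**Theorem 3.** *For all sufficiently small $\epsilon$, the communication complexity of tracking $p^\downarrow$ with $\ell_1$ error $\epsilon$ is*
$$\tilde\Theta\big(k+\min\{\sqrt k/\epsilon^2,\ 1/\epsilon^3\}\big).$$

**Correctness.** In Algorithm 4, $x_i^\ell$ is unbiased and $x_i^L=x_i$. A rounded count $z$ has variance at most $\min\{\Delta_\ell^2/4,\Delta_\ell z\}$. Hence $\mathrm{Var}(x_i^\ell)\le\min\{k\Delta_\ell^2,\Delta_\ell x_i\}$, and
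$$\mathbf E|(x_i^\ell)^2-x_i^2|\le\mathrm{Var}(x_i^\ell)+2x_i\sqrt{\mathrm{Var}(x_i^\ell)}\le3\sqrt k\,\Delta_\ell x_i.$$

Let $e_\ell(s)$ be the quantity in Lemma 1 for threshold $s$. For integers $0\le a<b$ we have $\sum_{a<s\le b}s\le b^2-a^2$. It follows that $\sum_ss\,e_\ell(s)\le3\sqrt k\,\Delta_\ell|A|$. By Lemma 1 and Cauchy–Schwarz,
$$\mathbf E\sum_{s\le m}|\hat F(s)-F_x(s)|\le3\sum_{\ell}\sum_{s\le m}\sqrt{2^\ell e_\ell(s)}\le3(L+1)\sqrt{3(1+\ln m)\sqrt k\,\Delta|A|}.$$
If $\Delta>1$, this is at most $\epsilon|A|/40$ for small $c$. If $\Delta=1$, there is no error.

So with probability $1-\delta$, at all times a majority of the copies are within $\epsilon|A|/4$ of $F_x$. By the choice of $\hat x$, the same holds for $F_{\hat x}$. Some copy is close to both, and (5) gives error at most $\epsilon|A|/2$.

In Algorithm 5, the true vector is a feasible answer. By (5), any feasible answer has error at most $8\eta\hat m+3\eta\cdot8\hat m\le\epsilon|A|/2$.

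**Costs.** In Algorithm 4, a monotone counter with largest value $z$ in a phase causes at most $2\cdot2^{-\ell}z/\Delta_\ell=2z/\Delta$ level-$\ell$ messages in expectation. These largest values sum to at most $4\hat m$. So each level, phase and copy uses at most $8\hat m/\Delta=\tilde O(\sqrt k/\epsilon^2)$ messages in expectation. Scale adds $\tilde O(k)$ bits. Algorithm 5 costs $\tilde O(k+1/\epsilon^3)$ by Theorem 1. This proves the upper bound. ∎

### 4.3 The Lower Bound

We need an entropic form of the anti-concentration behind the Gap-Hamming lower bound of Chakrabarti and Regev [CR12]. The proof is in Appendix C.

**Lemma 7.** *There is a constant $c_0>0$ with the following property. Let $N$ be a multiple of 8. Let $U,V\in\mathbb R^N$ be independent, each with relative entropy at most $2N$ from the standard Gaussian. Then $\mathbf E\big|\|U+V\|^2-a\big|\ge c_0\sqrt N$ for every real $a$.*

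The next lemma extends this to many sites and many instances.

**Lemma 8.** *Let $K$ be even and $N$ a multiple of 8. Suppose $K$ sites hold independent standard Gaussian matrices $G^j\in\mathbb R^{B\times N}$. Let $Z_1,\dots,Z_B$ be the rows of $Z=K^{-1/2}\sum_jG^j$. If a deterministic protocol with $H(\Pi)\le KBN/4$ outputs $a_1,\dots,a_B$, then*
$$\sum_b\mathbf E\big|\|Z_b\|^2-a_b\big|\ge c_0B\sqrt N/8.$$

*Proof.* Let $U=\sqrt{2/K}\sum_{j\le K/2}G^j$, and define $V$ likewise from the other half of the sites. Both are standard Gaussian, and $Z=(U+V)/\sqrt2$.

Given $\Pi$, the $G^j$ remain independent. The entropy power inequality [DCT91] states that $\mathsf h(r^{-1/2}\sum_{j\le r}W_j)\ge\frac1r\sum_{j\le r}\mathsf h(W_j)$ for independent vectors with densities and finite entropies. Hence
$$\mathsf h(U\mid\Pi)\ge\frac2K\sum_{j\le K/2}\mathsf h(G^j\mid\Pi),$$
and similarly for $V$. Since $\mathsf h(U)=\mathsf h(V)=\mathsf h(G^j)$,
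$$I(U;\Pi)+I(V;\Pi)\le\frac2K\sum_jI(G^j;\Pi)\le\frac2KH(\Pi)\le\frac{BN}2.$$

The rows are independent, so $I(U_b;\Pi)+I(V_b;\Pi)\le N$ for at least half of the $b$. For such a $b$, with probability at least $1/2$ over $\Pi$, the conditional laws of $U_b$ and $V_b$ satisfy the hypothesis of Lemma 7. Finally, $\|Z_b\|^2=\|U_b+V_b\|^2/2$. ∎

*Proof of the lower bound in Theorem 3.* Let $\Lambda=\lceil\log(1/\epsilon)\rceil$, and set
$$B=\Big\lfloor\min\Big\{\sqrt{k/2},\ \frac1{\epsilon\Lambda^3}\Big\}\Big\rfloor,\qquad K=2B^2,\qquad N=8\Big\lfloor\frac1{(\epsilon\Lambda^3B)^2}\Big\rfloor.$$
Then $K\le k$ and $KN=\Theta(\epsilon^{-2}\Lambda^{-6})$. Take the inputs of Lemma 8. For small $\epsilon$, all entries of $Z$ and of the $G^j$ lie in $[-\Lambda,\Lambda]$, except with probability $\epsilon^{10}$. Sites clip their entries to this range, so the following input is always legal.

Site $j$ gives element $(b,i)$ the mass $\Lambda+G^j_{bi}$, and site 1 adds $3b\Lambda\sqrt K$ to it. A local mass $z$ is represented by $\lfloor z/\epsilon\rfloor$ items. When all entries are in range, the total mass of $(b,i)$ is
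$$K\Lambda+\sqrt K(3b\Lambda+Z_{bi}).$$
Different rows then occupy disjoint ranges, so each row has known positions in the sorted order. The masses sum to $O(BNK\Lambda)$. Rounding changes them by at most $\epsilon BNK$ in $\ell_1$, and sorting does not increase $\ell_1$ distances.

Let $C$ be the cost of tracking. Run the one-shot protocol obtained as in Section 3.4 independently $O(\Lambda)$ times, and select an answer within $2\epsilon$ of a majority of the answers. It has error at most $3\epsilon$, except with probability $\epsilon^{10}$. Let each site also report its number of items. By Lemma 4, the total cost is $O(\Lambda C)$.

The coordinator now knows the sorted masses within $O(\epsilon BNK\Lambda)$ in $\ell_1$. It therefore knows the sorted rows of $Z$ with total error $O(\epsilon BN\sqrt K\Lambda)$. Clipping these estimates to $[-\Lambda,\Lambda]$ and summing their squares gives numbers $a_b$ with
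$$\sum_b\big|\|Z_b\|^2-a_b\big|=O(\epsilon BN\sqrt K\Lambda^2)=O(B\sqrt N/\Lambda).$$
By Cauchy–Schwarz, the exceptional events add only $O(\epsilon^5BN\Lambda^2)=o(1)$ to the expected error.

Fix the protocol's random bits without increasing this expectation. For small $\epsilon$, it is below $c_0B\sqrt N/8$, so Lemma 8 forces $\Lambda C=\Omega(KBN)$. Thus
$$C=\Omega\big(B/(\epsilon^2\Lambda^7)\big)=\tilde\Omega\big(\min\{\sqrt k/\epsilon^2,1/\epsilon^3\}\big).$$
Lemma 4 supplies the term $k$. ∎

## 5 Concluding Remarks

For entropy, mutual information and the common bounded divergences, the costs in $k$ and in $1/\epsilon^2$ add. They begin to multiply when $T_f(t)$ decays more slowly than $t^{-1/2}$, or when the whole sorted distribution is required.

Several questions remain. We have not determined the logarithmic factors or the memory needed at the sites. Our algorithms assume that the input does not react to the coordinator's answers. They cover sequence-based windows only if sites know when their items expire. Finally, it would be interesting to find the cost of tracking the pair $(p,q)$ up to a common relabeling.

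## Appendix A. Proof of Lemma 5

We use three known facts about a private-coin protocol on single bits $X,Y$. Let $\pi_{xy}$ be its transcript law on input $(x,y)$.

1. If $X,Y$ are uniform with $\Pr[X=Y]=(1+\rho)/2$, then $I(X;Y)-I(X;Y\mid\Pi)\le\rho^2I(XY;\Pi)$. This is the symmetric strong data processing inequality ([LCV17]; see [HLPS19, Section 3.2]).
2. $\mathrm{hel}(\pi_{00},\pi_{11})=\mathrm{hel}(\pi_{01},\pi_{10})$ [BJKS04].
3. If a fair bit selects between two laws $\pi,\pi'$, then its mutual information with a draw from the selected law is $\Omega(\mathrm{hel}^2(\pi,\pi'))$ [BJKS04].

**One coordinate.** Let $I_1,I_2,I_3$ denote information under the three types. Put $a=\mathrm{hel}(\pi_{00},\pi_{01})$ and $b=\mathrm{hel}(\pi_{00},\pi_{10})$. By Fact 2 and the triangle inequality, any two of the four laws are within Hellinger distance $2(a+b)$.

Under type 3, each input has probability at least $1/8$. The average transcript law $\bar\pi$ therefore satisfies $\pi_{xy}\le8\bar\pi$, and
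$$\mathrm{KL}(\pi_{xy}\|\bar\pi)\le\sum\frac{(\pi_{xy}-\bar\pi)^2}{\bar\pi}\le2(1+\sqrt8)^2\,\mathrm{hel}^2(\pi_{xy},\bar\pi)=O(a^2+b^2).$$
The last step uses convexity of $\mathrm{hel}^2$. So $I_3(XY;\Pi)=O(a^2+b^2)$, and Facts 1 and 3 give
$$I_3(X;Y)-I_3(X;Y\mid\Pi)\le O(\rho^2)\big(I_1(Y;\Pi)+I_2(X;\Pi)\big).\tag{6}$$

**Many coordinates.** Let $\sigma$ be the vector of types, which has the same law under $P$ and $Q$. All information quantities below are under $P$.

Under $Q$ and given $\sigma$, the vectors $X,Y$ are independent and have the same marginals as under $P$. They stay independent under $Q$ when we also condition on $\Pi$. As in [HLPS19], the chain rule gives
$$\begin{aligned}I(X;Y\mid\sigma)&=\mathrm{KL}(P_{\sigma XY\Pi}\|Q_{\sigma XY\Pi})\\&=\mathrm{KL}(P_{\sigma X\Pi}\|Q_{\sigma X\Pi})+\mathbf E_P\,\mathrm{KL}(P_{Y|\sigma X\Pi}\|Q_{Y|\sigma\Pi})\\&\ge\mathrm{KL}(P_{X\Pi}\|Q_{X\Pi})+I(X;Y\mid\sigma,\Pi).\end{aligned}$$

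Let $W_i=(\sigma_{-i},X_{<i},Y_{>i})$, which is independent of $(\sigma_i,X_i,Y_i)$. Then
$$I(X;Y\mid\sigma)=\sum_iI(X_i;Y_i\mid\sigma_i,W_i),\qquad I(X;Y\mid\sigma,\Pi)\ge\sum_iI(X_i;Y_i\mid\sigma_i,W_i,\Pi).$$
Only type 3 contributes to these sums. Hence
$$\mathrm{KL}(P_{X\Pi}\|Q_{X\Pi})\le\beta\sum_i\big[I(X_i;Y_i\mid W_i,\sigma_i=3)-I(X_i;Y_i\mid W_i,\Pi,\sigma_i=3)\big].$$

Given $W_i$, the remaining coordinates $X_{>i}$ and $Y_{<i}$ are independent of each other and of coordinate $i$. Alice and Bob can sample them privately, so $\Pi$ is the transcript of a private-coin protocol on $(X_i,Y_i)$. By (6), the last expression is at most
$$O(\beta\rho^2)\sum_i\big[I(Y_i;\Pi\mid W_i,\sigma_i=1)+I(X_i;\Pi\mid W_i,\sigma_i=2)\big].$$

Type 1 has probability at least $1/4$ and forces $X_i=0$. Therefore
$$\frac14\sum_iI(Y_i;\Pi\mid W_i,\sigma_i=1)\le\sum_iI(Y_i;\Pi\mid\sigma,X_{\le i},Y_{>i})\le\sum_iI(Y_i;\Pi\mid\sigma,X,Y_{>i})\le H(\Pi).$$
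The middle step holds because $X_{>i}$ is independent of $Y_i$ given $(\sigma,X_{\le i},Y_{>i})$. The last step is the chain rule. The type 2 terms are bounded in the same way, with the players and the coordinate order reversed. ∎

## Appendix B. Proof of Lemma 6

Since $\mathrm{hel}^2(P,Q)=1-\sum\sqrt{PQ}$, the hypothesis gives $\mathrm{hel}(P_S,P_{S'})=\mathrm{hel}(P_\emptyset,P_{S\cup S'})$ for disjoint $S,S'$.

Any vectors satisfy $\sum_{a<b\le r}\|z_a-z_b\|^2\le r\sum_{a\le r}\|z_a\|^2$. For disjoint sets $S_1,\dots,S_r$, take $z_a=\sqrt{P_{S_a}}-\sqrt{P_\emptyset}$ to obtain
$$\sum_{a<b}\mathrm{hel}^2(P_\emptyset,P_{S_a\cup S_b})\le r\sum_a\mathrm{hel}^2(P_\emptyset,P_{S_a}).$$
For even $r$, a random perfect matching contains each pair with probability $1/(r-1)$. So the sets can be merged in pairs while increasing $\sum_a\mathrm{hel}^2(P_\emptyset,P_{S_a})$ by a factor of at most $r/(r-1)$.

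Start with the singletons, padded with empty sets to a power of two, and merge until one set remains. The total factor is at most $\prod_{l\ge1}(1-2^{-l})^{-1}<4$. ∎

## Appendix C. Proof of Lemma 7

Finite relative entropy from a Gaussian implies a density and finite second moments. Let $r=N/2$ and $E=\mathbf E\big|\|U+V\|^2-a\big|$. Take independent copies $U_0,\dots,U_r$ of $U$, independent of $V$. For $1\le j\le r$, put
$$\xi_j=\|U_j+V\|^2-\|U_0+V\|^2=\|U_j\|^2-\|U_0\|^2+2\langle U_j-U_0,V\rangle.$$
Then $\mathbf E|\xi_j|\le2E$. The Laplace law maximizes entropy for a given first absolute moment, so
$$\mathsf h(\xi\mid U_0,\dots,U_r)\le\sum_j\mathsf h(\xi_j)\le r\ln(4eE).\tag{7}$$

Let $d_j$ be the distance from $U_j$ to the affine span of $U_0,\dots,U_{j-1}$. By Gram–Schmidt, the matrix with rows $U_j-U_0$ is a triangular matrix with diagonal $(d_j)$ times a matrix $M$ with orthonormal rows.

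For fixed $M$, data processing shows that $MV$ has relative entropy at most $2N=4r$ from the standard Gaussian in $\mathbb R^r$. That Gaussian has density at most 1, so $\mathsf h(MV)\ge-4r$. Hence
$$\mathsf h(\xi\mid U_0,\dots,U_r)\ge\sum_j\mathbf E\ln d_j-4r.\tag{8}$$

Each of these affine spans has codimension at least $r$. The squared distance of a standard Gaussian $G$ from such a subspace $\mathcal F$ stochastically dominates $\chi_r^2$. Thus
$$\mathbf E\,\mathrm{dist}(G,\mathcal F)^{-r/2}\le\mathbf E(\chi_r^2)^{-r/4}=\prod_{l=1}^{r/4}\frac1{r-2l}\le(r/2)^{-r/4}.$$
The variational formula for relative entropy gives $\mathbf E\,\varphi(U_j)\le4r+\ln\mathbf E\,e^{\varphi(G)}$. Apply it, conditionally on $U_0,\dots,U_{j-1}$, with $\varphi=-\frac r2\ln\mathrm{dist}(\cdot,\mathcal F)$. This yields $\mathbf E\ln d_j\ge\frac12\ln(r/2)-8$.

Combining with (7) and (8), we get $\ln(4eE)\ge\frac12\ln(N/4)-12$. So $E\ge c_0\sqrt N$ with $c_0=e^{-13}/8$. ∎
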